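\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\ol{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smoothly unknotted unions of Seifert surfaces and slice discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three families of surfaces in $S^4$ with group $\Z$, all known to be topologically unknotted, are smoothly unknotted. The first consists of the tori formed from a Cochran--Davis Seifert surface and its ribbon disc. More generally, the union of a Seifert surface and a surface in the 4-ball is unchanged by infection along a concordance of string links. The second consists of the unions of two arbitrary genus one Seifert surfaces of a knot. These two results answer questions of Juh\'asz and Powell. The third consists of the tori with four critical points whose middle level set bounds an annulus. In particular, none of these surfaces has an exotic double branched cover.
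\end{abstract}

\maketitle

\section{Introduction}

A closed, connected, oriented surface $\Sigma \subseteq S^4$ is a \emph{$\Z$-surface} if $\pi_1(S^4 \sm \Sigma) \cong \Z$. It is \emph{smoothly unknotted} if it bounds a smoothly embedded handlebody, and \emph{topologically unknotted} if it bounds a locally flat one. Every $\Z$-surface is topologically unknotted. This is due to Freedman and Quinn~\cite{FQ} in genus zero, to Conway and Powell~\cite{CP} in genus at least three, and to a recent preprint of Conway~\cite{Conway} in genus one and two. As far as we know, the smooth counterpart is open in every genus.

Before the low genus cases were settled, Juh\'asz and Powell~\cite{JP} proved topological unknotting for three families of $\Z$-tori: Boyle's turned 1-twist-spun tori, the Cochran--Davis tori, and certain tori with four critical points. They offered these as candidates for exotic surfaces, and proposed a fourth family, of genus two. We show that the second and fourth families are smoothly unknotted, and we enlarge the part of the third that is known to be. We do not consider Boyle's tori, whose double branched covers were shown to be standard by Hughes, Kim, and Miller~\cite{HKM}. Our arguments do not use topological surgery.

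\subsection{A Seifert surface and a slice disc}

Let $F$ be a Seifert surface and $D$ a ribbon disc for the same knot. Placing them in opposite hemispheres of $S^4$ gives a $\Z$-surface $F \cup D$. It is smoothly unknotted when $D$ arises from $F$ by surgery along a slice derivative, and Gabai asked what happens otherwise; see \cite[Section~1.2]{JP}. Cochran and Davis~\cite{CD} built ribbon knots with genus one Seifert surfaces carrying no slice derivative. The resulting tori are topologically unknotted by \cite[Theorem~1.2]{JP}. We upgrade this to the smooth category.

\begin{restatable}{thm}{cdthm}\label{thm:CD}
Let $F$ be the genus one Seifert surface and $D$ the ribbon disc constructed by Cochran and Davis, using any companion knot. Then the torus $F \cup D$ is smoothly unknotted.
\end{restatable}

Cochran and Davis replace a neighbourhood of an annulus in $D^4$ by the product of a knot exterior with an interval. In Definition~\ref{def:infection}, we allow the exterior of any framed concordance of string links instead, and call the operation \emph{infection along a concordance}. It changes the knot and both surfaces, but not their union.

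\begin{restatable}{thm}{infection}\label{thm:infection}
Let $F'$ be a Seifert surface for a knot, and let $G' \subseteq D^4$ be a properly embedded surface with the same boundary. Suppose that $(W, F, G)$ is obtained from $(D^4, F', G')$ by infection along a concordance. Then $W \cong D^4$ and $(S^4, F \cup G) \cong (S^4, F' \cup G')$.
\end{restatable}

There is no restriction on the genera, and the theorem can be applied repeatedly. Its main ingredient, Lemma~\ref{lem:arcs}, extends an observation of Akbulut~\cite[Lemma~2]{Akbulut} on undoing knot surgery.

\subsection{Two Seifert surfaces}

Given Seifert surfaces $F_-$ and $F_+$ for an oriented link, let $\Sigma(F_-, F_+) \subseteq S^4$ be the closed surface obtained by pushing them into opposite hemispheres. Juh\'asz and Powell asked whether this is smoothly unknotted for two genus one Seifert surfaces of a knot~\cite[Remark~1.6]{JP}. The answer is yes.

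\begin{restatable}{thm}{genusone}\label{thm:genus-one}
Let $F_-$ and $F_+$ be genus one Seifert surfaces for a knot $K$ in $S^3$. Then $\Sigma(F_-, F_+)$ is smoothly unknotted.
\end{restatable}

Kim, Miller, and Yoo~\cite{KMY} posed the question in arbitrary genus. They answered it for non-split alternating links, by showing that Seifert surfaces of equal genus for such a link become isotopic in $D^4$. That approach cannot give Theorem~\ref{thm:genus-one}, since Hayden, Kim, Miller, Park, and Sundberg~\cite{HKMPS} found genus one Seifert surfaces that remain distinct in $D^4$. Instead, we reduce to the following statement, whose proof uses diffeomorphisms of $S^4$ that move the equator.

\begin{restatable}{thm}{annuli}\label{thm:annuli}
Let $A_-$ and $A_+$ be annuli in $S^3$ with the same oriented boundary. Then the torus $\Sigma(A_-, A_+)$ is smoothly unknotted.
\end{restatable}

These diffeomorphisms are supplied by a theorem of Montesinos~\cite{Montesinos}. The idea of straightening a torus with circle symmetry by such a change of coordinates goes back at least to Teragaito's work on symmetry-spun tori~\cite{Teragaito}. Theorem~\ref{thm:annuli} is also close in spirit to Shima's study of tori whose projections have only double curves~\cite{Shima}.

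\subsection{Tori with four critical points}

Suppose that the standard height function on $S^4$ restricts to a Morse function with four critical points on a torus $\Sigma$. We may take the equator $S^3$ to separate the two saddles. The \emph{middle level set} $L := \Sigma \cap S^3$ is then a 2-component link, which we orient as the boundary of the lower half of $\Sigma$. Whether $\Sigma$ must be unknotted is part of Problem~4.30 on Kirby's list~\cite{Kirby}. Juh\'asz and Powell proved topological unknotting when $\Delta_L = 0$, and smooth unknotting when $L$ is split, in which case $L$ is the unlink~\cite[Theorems~1.4 and~1.5]{JP}. We extend the latter result from the unlink to all links of genus zero.

\begin{restatable}{thm}{four}\label{thm:four}
Let $\Sigma \subseteq S^4$ be a torus with four critical points. If its oriented middle level set bounds an annulus in $S^3$, then $\Sigma$ is smoothly unknotted.
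\end{restatable}

The boundary of every annulus in $S^3$ occurs as such a level set, because a pushed-in annulus has two critical points. For an untwisted annulus with knotted core, this link is non-split and has vanishing Alexander polynomial.

\begin{rem}
We do not settle the three general problems behind these results, namely Gabai's question for arbitrary ribbon discs, the question of Kim, Miller, and Yoo in higher genus, and Kirby's problem for arbitrary middle level sets.
\end{rem}

\subsection*{Notation}
From now on, all manifolds and maps are smooth, corners are rounded without comment, and ``unknotted'' means smoothly unknotted. Seifert surfaces are connected unless stated otherwise. We put $I := [0,1]$ and write $\cong$ for diffeomorphism. The hemispheres of $S^4$ are $S^4_\pm$, and $S^3 \times [-3,3]$ is a bicollar of the equator with $S^3 \times [0,3] \subseteq S^4_+$. For Seifert surfaces $F$ and $F_\pm$ of a link $L$, and a surface $G \subseteq S^4_+$ with boundary $L$, we set
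\begin{align*}
F \cup G &:= (F \times \{-1\}) \cup (L \times [-1,0]) \cup G, \\
\Sigma(F_-, F_+) &:= (F_- \times \{-1\}) \cup (L \times [-1,1]) \cup (F_+ \times \{1\}).
\end{align*}
Statements in \cite{JP} are numbered as in the arXiv version.

\subsection*{Organisation}
Section~\ref{sec:criteria} collects standard criteria for unknottedness. Section~\ref{sec:infection} treats infection and proves Theorems~\ref{thm:infection} and~\ref{thm:CD}. Theorem~\ref{thm:annuli} is proved in Section~\ref{sec:annuli}. From it, we deduce Theorem~\ref{thm:genus-one} in Section~\ref{sec:genus-one} and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:dbc} records the consequence for branched covers.

\section{Criteria for smooth unknotting}\label{sec:criteria}

Unknottedness is preserved by diffeomorphisms of $S^4$, and unknotted surfaces of the same genus are isotopic~\cite{HK}. We will use the following known facts.

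\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}[font=\normalfont, label=(\roman*), ref=\roman*]
\item\label{it:flat} Every closed, connected surface in $S^3 \subseteq S^4$ is unknotted.
\item\label{it:tube} An orientable surface obtained from an unknotted surface by surgery along a 3-dimensional 1-handle is unknotted.
\item\label{it:unlink} Two genus one Seifert surfaces for the unknot become isotopic relative to the boundary when pushed into $D^4$. The same holds for two annuli bounded by the oriented 2-component unlink.
\end{enumerate}
\end{prop}

For \eqref{it:flat} and \eqref{it:tube}, see Hosokawa--Kawauchi~\cite{HK} and Boyle~\cite{Boyle}. Part~\eqref{it:unlink} is a case of a theorem of Livingston~\cite{Livingston}. For the versions relative to the boundary, see also \cite[Lemma~3.1]{KMY}, and Lemma~7.3 together with the proof of Theorem~1.5 in~\cite{JP}.

The isotopy class of $\Sigma(F_-, F_+)$ is unchanged if we isotope $F_\pm$ in $S^4_\pm$ relative to the boundary. In particular, we may isotope $F_-$ and $F_+$ independently through Seifert surfaces. They induce the same framing on their boundary $L$, so we can put them in \emph{general position}: they leave $L$ in different directions at every point, and their interiors are transverse.

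Rounding the corner along $L$ then gives an immersion $f \colon F_- \cup_L F_+ \to S^3$ whose only singularities are double curves. Consider the functions $h \colon F_- \cup_L F_+ \to (-2,2)$ that, at each double point, are larger on the sheet $F_+$. For each such $h$, the map $(f,h)$ is an embedding whose image is isotopic to $\Sigma(F_-, F_+)$. Indeed, this is clear if $h$ passes monotonically from $-1$ to $1$ in a collar of $L$ and is locally constant elsewhere, and the set of admissible functions is convex. Thus
\begin{equation}\label{eqn:diagram}
\text{$\Sigma(F_-, F_+)$ is determined by $f$ and the choice of upper sheet along each double curve.}
\end{equation}

\begin{lem}\label{lem:easy}
The surface $\Sigma(F_-, F_+)$ is unknotted if $F_-$ and $F_+$ have disjoint interiors, or if they are as in Proposition~\ref{prop:facts}\eqref{it:unlink}, or if $F_- = F_+$.
\end{lem}

\begin{proof}
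In the first case, take $h = 0$ and apply Proposition~\ref{prop:facts}\eqref{it:flat}. The second case reduces to the third, in which the surface bounds the handlebody $F_+ \times [-1,1]$.
\end{proof}

\section{Infection along a concordance}\label{sec:infection}

Let $\tau$ be the trivial $k$-strand string link in the ball $B := D^2 \times I$. Let $\nu = \tau \times D^2$ be a closed tubular neighbourhood with the product framing, and let $H := \ol{B \sm \nu}$, a handlebody of genus $k$. A \emph{framed concordance} is an embedding $C \colon \nu \times I \to B \times I$ with the following properties.
\begin{itemize}
\item It is the inclusion near $(\nu \cap \partial B) \times I$.
\item For $i \in \{0,1\}$, it equals $j_i \times \Id$ near $\nu \times \{i\}$, where $j_i \colon \nu \to B$ is a tubular neighbourhood of a string link $J_i$ that gives each strand framing zero.
\item It maps no other points to $\partial(B \times I)$.
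\end{itemize}
Write $E_C$ and $E_{J_i}$ for the closures of the complements of the images of $C$ and $j_i$. Using $C$ and the identity of $\partial B \times I$, we identify
\[
\partial E_C = E_{J_0} \cup (\partial H \times I) \cup E_{J_1}.
\]

\begin{defn}\label{def:infection}
Let $F' \subseteq S^3$ be a Seifert surface for a knot, and let $G' \subseteq D^4$ be a properly embedded surface with $\partial G' = \partial F'$. Let $\varphi \colon H \times I \to D^4 \sm (F' \cup G')$ be an embedding with $\varphi^{-1}(S^3) = H \times \partial I$. Assume that $\varphi|_{H \times \partial I}$ extends to an embedding of $B \times \partial I$ in $S^3$, whose image is allowed to meet $F'$. For a framed concordance $C$, put
\[
W := \ol{D^4 \sm \varphi(H \times I)} \cup_{\partial H \times I} E_C.
\]
Let $F \subseteq \partial W$ and $G \subseteq W$ be the images of $F'$ and $G'$. We say that $(W, F, G)$ is obtained from $(D^4, F', G')$ by \emph{infection along the concordance} $C$.
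\end{defn}

On the boundary, two balls $H \cup \nu$ are replaced by the balls $E_{J_i} \cup \nu$. So $\partial W \cong S^3$, and the knot $\partial F$ is obtained from $\partial F'$ by two string link infections.

Write $S^1 = I_+ \cup I_-$ as a union of two intervals, and regard $C$ as an embedding of $\nu \times I_+$ in $B \times I_+ \subseteq B \times S^1$. Define
\[
P := (H \times I_+) \cup (B \times I_-) \quad \text{and} \quad P_C := E_C \cup (B \times I_-).
\]
These are the exteriors in $B \times S^1$ of $\nu \times I_+$ and of its image under $C$. Their boundaries are identified using $C$ and the identity of $\partial B \times S^1$.

\begin{lem}\label{lem:arcs}
This identification extends to a diffeomorphism $P \to P_C$.
\end{lem}

\begin{proof}
Choose $s \in \Int(I_+)$ so close to the initial point that $C = j_0 \times \Id$ near $\nu \times \{s\}$. Then $\nu \times I_+ = \tau \times (D^2 \times I_+)$ is a tubular neighbourhood of the arcs $\tau \times \{s\}$ in the 4-manifold $B \times S^1$. Likewise, $C$ is a tubular neighbourhood of the arcs $J_0 \times \{s\}$. In both cases, the framing consists of the zero framing in $B$ and the $S^1$ direction.

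A sequence of crossing changes turns $J_0$ into $\tau$. Each is realised by an isotopy in $B \times S^1$ that briefly displaces one strand in the $S^1$ direction. Carrying the framing along, we alter the framing of each strand in $B$ by $0$ or $\pm 2$ at each step. An even number of twists is trivial in $\pi_1(SO(3)) \cong \Z/2$. Hence the two systems of framed arcs are isotopic relative to their endpoints.

By uniqueness of tubular neighbourhoods and isotopy extension, there is a diffeomorphism of $B \times S^1$ that is the identity on the boundary and restricts to $C$ on $\nu \times I_+$. Its restriction to $P$ is the required map.
\end{proof}

When $k = 1$ and $C$ is a product, $P_C$ is $E_{J_0} \times S^1$ with a 2-handle attached along a meridian, and Lemma~\ref{lem:arcs} is Akbulut's observation~\cite{Akbulut}.

\infection*

\begin{proof}
Identify $D^4$ with $S^4_+$. The 4-ball $U := S^4_+ \cup (S^3 \times [-2,0])$ contains $\Sigma' := F' \cup G'$ in its interior. As $\varphi(H \times \partial I)$ misses $F'$, we may prolong $\varphi$ vertically to level $-2$. This gives an embedding $H \times I_+ \to U \sm \Sigma'$ with both ends in $\partial U$. Replacing its image by $E_C$ produces
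\[
U_C \cong W \cup (\partial W \times [-2,0]),
\]
and inside $U_C$ the surface $\Sigma'$ is the union of $G$ and a pushed-down copy of $F$.

By hypothesis, the two ends of $H \times I_+$ lie in disjoint balls $B \times \partial I_+ \subseteq \partial U$. Let $B'$ be a 3-ball containing $B$ in its interior. By the disc theorem~\cite{Palais}, we can identify the 4-ball $\ol{S^4 \sm U}$ with $B' \times I_-$ so that these two balls become $B \times \partial I_-$, with their given parametrisations. We have now embedded
\[
P = (H \times I_+) \cup (B \times I_-)
\]
in $S^4 \sm \Sigma'$. Let $M := \ol{S^4 \sm P} \cup_\partial P_C$. By Lemma~\ref{lem:arcs}, there is a diffeomorphism $M \to S^4$ that is the identity outside $P_C$, and in particular on $\Sigma'$.

On the other hand, $M$ decomposes as
\[
M = \Bigl(\ol{U \sm (H \times I_+)} \cup E_C\Bigr) \cup \Bigl(\bigl(\ol{B' \sm B} \times I_-\bigr) \cup (B \times I_-)\Bigr) = U_C \cup_\partial (B' \times I_-).
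\]
Thus $U_C$ is the complement of an open ball in a manifold diffeomorphic to $S^4$. By the disc theorem, $U_C \cong D^4$, and so $W \cong D^4$. Every diffeomorphism of $S^3$ extends over $D^4$~\cite{Cerf}, so it does not matter how the ball $B' \times I_-$ is attached. Therefore $(S^4, F \cup G) \cong (M, \Sigma') \cong (S^4, \Sigma')$.
\end{proof}

We recall what we need of the construction in~\cite{CD}; see also \cite[Section~6]{JP}. It starts from a knot with a genus one Seifert surface $F'$ and a ribbon disc $\Delta$ obtained from $F'$ by surgery along a slice derivative. There is a 2-component unlink $\eta_1 \sqcup \eta_2 \subseteq S^3 \sm F'$ that bounds an annulus $A \subseteq D^4 \sm \Delta$. For a companion knot $J$ with exterior $E_J$, a neighbourhood of $A$ is replaced by $E_J \times I$. The longitude of $J$ is matched with the meridian of $A$, and the meridian of $J$ with the zero-framed longitudes of $\eta_1$ and $\eta_2$. The surfaces $F$ and $D$ are the images of $F'$ and $\Delta$.

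\cdthm*

\begin{proof}
Take $k = 1$, so that $H$ is a solid torus, and let $\varphi$ parametrise the neighbourhood of $A$. The zero-framed longitudes of $\eta_1$ and $\eta_2$ bound disjoint discs in the exterior of the unlink. Adding neighbourhoods of these discs extends $\varphi|_{H \times \partial I}$ over $B \times \partial I$. So the construction is infection along the product concordance of the knotted arc with exterior $E_J$. By Theorem~\ref{thm:infection}, we have $(S^4, F \cup D) \cong (S^4, F' \cup \Delta)$.

The trace of the surgery from $F'$ to $\Delta$ is a solid torus bounded by $F' \cup \Delta$; see \cite[Lemma~6.1]{JP}. Hence $F' \cup \Delta$ is unknotted, and so is $F \cup D$.
\end{proof}

\section{Every union of two annuli is unknotted}\label{sec:annuli}

Let $T_0 \subseteq S^3$ be the standard torus, and let $\alpha$, $\beta \in H_1(T_0)$ be the meridians of the two solid tori it bounds. Montesinos~\cite{Montesinos} proved that an orientation-preserving diffeomorphism of $T_0$ extends over $S^4$ if the entries of its matrix in the basis $(\alpha, \beta)$ have even sum; see also~\cite{Hirose}. This applies to
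\[
\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 1 & 2 \\ 0 & 1 \end{pmatrix}.
\]
By the Euclidean algorithm with even quotients, the group generated by these matrices takes every primitive class to $\alpha$ or to $\alpha + \beta$.

\begin{lem}\label{lem:thick-torus}
Let $\Omega := S^1 \times I$, let $e \colon S^1 \times \Omega \to S^3$ be an embedding, and let $a_-$ and $a_+$ be embedded arcs in $\Int(\Omega)$ with the same endpoints. Put $A_\pm := e(S^1 \times a_\pm)$. Then $\Sigma(A_-, A_+)$ is unknotted.
\end{lem}

\begin{proof}
The torus $T := e(S^1 \times S^1 \times \{1/2\})$ is unknotted in $S^4$ by Proposition~\ref{prop:facts}\eqref{it:flat}. So there is a diffeomorphism $\Phi$ of $S^4$ with $\Phi(T) = T_0$. By the discussion above, we may assume that $\Phi \circ e$ takes the first circle factor to $\alpha$ or $\alpha + \beta$. It then takes the second factor to $\pm\beta$ plus a multiple of the image of the first. Precomposing $e$ with a map $(z, w, s) \mapsto (z w^n, w, s)$ does not change $A_\pm$, so we may assume that the second factor goes to $\pm\beta$.

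It follows that $\Phi \circ e|_{S^1 \times S^1 \times \{1/2\}}$ extends to a parametrisation of the solid torus with meridian $\beta$. Enlarging this solid torus slightly, we obtain a disc $\Omega' \supseteq \Omega$ and an embedding $e_0 \colon S^1 \times \Omega' \to S^3$ that agrees with $\Phi \circ e$ on $S^1 \times S^1 \times \{1/2\}$.

The maps $\Phi \circ (e \times \Id)$ and $e_0 \times \Id$ from $S^1 \times \Omega \times [-2,2]$ to $S^4$ are both framed tubular neighbourhoods of $T_0$. After reflecting the $I$ coordinate of $\Omega \subseteq \Omega'$ if necessary, they orient the normal bundle in the same way. The two framings then differ by an element of $H^1(T_0; \Z)$, which is detected by the linking numbers of pushed-off curves with $T_0$. These linking numbers vanish for both framings, because the push-off of a torus in $S^3$ to a nonzero height lies in a 4-ball disjoint from the torus. So, after an isotopy of $\Phi$, the two neighbourhoods coincide.

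Consequently, $\Phi$ carries $\Sigma(A_-, A_+)$ to $\Sigma\bigl(e_0(S^1 \times a_-), e_0(S^1 \times a_+)\bigr)$. In the disc $\Omega'$, the arcs $a_-$ and $a_+$ are isotopic relative to their endpoints. Hence these two annuli are isotopic in $S^3$ relative to their boundary, and Lemma~\ref{lem:easy} applies.
\end{proof}

The next lemma will put an arbitrary pair of annuli in this form. We call a framed knot \emph{trivial} if it is the unknot with framing zero. The core of an annulus is framed by the annulus.

\begin{lem}\label{lem:fibred}
Let $A_-$ and $A_+$ be annuli in $S^3$ with non-empty intersection. Suppose that each component of $A_- \cap A_+$ is either a core of both annuli along which they are transverse, or a common boundary component that they leave in different directions.
\begin{enumerate}[font=\normalfont, label=(\roman*), ref=\roman*]
\item\label{it:product} A regular neighbourhood $Z$ of $A_- \cup A_+$ is a product $S^1 \times S$, where $S$ is a planar surface and $A_\pm = S^1 \times a_\pm$ for embedded arcs $a_\pm \subseteq S$. Each component $X_j$ of $\ol{S^3 \sm Z}$ is bounded by a single torus.
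\end{enumerate}
Suppose further that the fibre $c := S^1 \times \{\mathrm{pt}\}$, framed by nearby fibres, is not trivial. Call $X_j$ \emph{regular} if $c$ generates $\pi_1(X_j)$. Then the following hold.
\begin{enumerate}[font=\normalfont, label=(\roman*), ref=\roman*, resume]
\item\label{it:amalgam} The fibre $c$ has infinite order in each $\pi_1(X_j)$. If $\gamma \subseteq S$ is a simple closed curve, then the fundamental group of either side of $S^1 \times \gamma$ in $S^3$ is the amalgamated product, over $\langle c \rangle$, of the groups $\pi_1(X_j)$ for the $X_j$ on that side.
\item\label{it:two} The circle bundle structure of $Z$ extends over each regular $X_j$, and at most two of the $X_j$ are not regular.
\end{enumerate}
\end{lem}

\begin{proof}
Foliate both annuli by circles so that the intersection curves are leaves. This exhibits $Z$ as a circle bundle over a regular neighbourhood $S$ of a graph $a_- \cup a_+$. An orientation-reversing simple closed curve in $S$ would give a Klein bottle in $S^3$, and a non-separating one would give a non-separating torus. So $S$ is orientable and planar, and the bundle is trivial. Each boundary torus of $Z$ separates $S^3$, which proves~\eqref{it:product}.

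Each $X_j$ is the exterior of a possibly trivial knot, so its fundamental group is torsion-free. If $c$ were null-homotopic in $X_j$, it would bound a disc there by Dehn's lemma, and would be a trivial framed knot. Hence $c$ has infinite order. The rest of~\eqref{it:amalgam} is the Seifert--van Kampen theorem.

A regular $X_j$ is a solid torus with longitude $c$, so the bundle extends over it. An amalgamated product in which two factors properly contain the amalgamated subgroup is non-abelian. By Alexander's theorem, one side of $S^1 \times \gamma$ is a solid torus, so $\gamma$ cannot have two non-regular pieces on each side. As $S$ is planar, there are at most three non-regular pieces.

If there are three, taking $\gamma$ parallel to $\partial S$ shows that each is a solid torus, around which $c$ winds at least twice. Then $S^3$ is Seifert fibred over $S^2$ with three exceptional fibres. This is impossible, since $\pi_1(S^3)$ would surject onto a non-trivial triangle group.
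\end{proof}

\annuli*

\begin{proof}
Let $L$ be the common boundary. The cores of $A_-$ and $A_+$ are both isotopic to a component of $L$, with framing determined by the linking number of $L$. If this framed knot is trivial, then $L$ is the unlink and Lemma~\ref{lem:easy} applies.

Otherwise, $L$ is non-split and both annuli are incompressible in its exterior. Put them in general position, and remove inessential intersection curves by the innermost disc argument. The remaining interior intersection curves are cores of both annuli, so Lemma~\ref{lem:fibred} applies.

The graph $a_- \cup a_+$ contains a cycle, so $S$ has at least two boundary components. By Lemma~\ref{lem:fibred}\eqref{it:two}, we can extend the circle bundle over all but two of the $X_j$. The result is a trivial circle bundle over an annulus $\Omega$, embedded in $S^3$, in which $A_\pm = S^1 \times a_\pm$. Now apply Lemma~\ref{lem:thick-torus}.
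\end{proof}

\section{Every union of two genus one Seifert surfaces is unknotted}\label{sec:genus-one}

We need three results about the exterior $E_K$ of a non-trivial knot $K$. A properly embedded surface is \emph{essential} if it is incompressible, boundary-incompressible, and not boundary-parallel.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{it:R} Zero surgery on $K$ contains no non-separating sphere (Gabai~\cite{Gabai}).
\item\label{it:cable} An essential annulus in $E_K$ is meridional or is a cabling annulus (see \cite[Chapter~15]{BZ}). In particular, its boundary slope is not zero.
\item\label{it:GL} The boundary slope of an essential planar surface in $E_K$ is meridional or integral (Gordon and Luecke~\cite{GL}).
\end{enumerate}

\begin{lem}\label{lem:position}
Let $F_-$ and $F_+$ be genus one Seifert surfaces for a non-trivial knot $K$. After isotopies, they are in general position and every curve of $\Int(F_-) \cap \Int(F_+)$ is non-separating in both.
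\end{lem}

\begin{proof}
View $F_\pm$ as properly embedded surfaces in $E_K$. They are incompressible, since $K$ is non-trivial. Isotope them to be transverse, with disjoint boundaries, and with as few intersection curves as possible. Since $E_K$ is irreducible, no intersection curve bounds a disc in either surface.

Suppose that some intersection curve separates $F_-$, and so is parallel to $\partial F_-$. An outermost such curve $c$ cobounds with $\partial F_-$ an annulus $C_- \subseteq F_-$ whose interior misses $F_+$. Hence $c$ is null-homotopic in the zero surgery on $K$. If $c$ were non-separating in $F_+$, the non-separating torus obtained by capping off $F_+$ would be compressible, contradicting~\eqref{it:R}. So $c$ also cobounds with $\partial F_+$ an annulus $C_+ \subseteq F_+$.

The annulus $C_- \cup C_+$ is incompressible and has slope zero. By~\eqref{it:cable}, it is parallel into $\partial E_K$ across a solid torus. The punctured torus $F_+ \sm C_+$ is $\pi_1$-injective and misses $C_- \cup C_+$, so it lies outside this solid torus. Therefore $F_+$ is isotopic to $(F_+ \sm C_+) \cup C_-$. Pushing $C_-$ off $F_-$ to the appropriate side removes $c$ and creates no new intersections, contrary to minimality. The same argument applies with $F_-$ and $F_+$ exchanged.
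\end{proof}

\genusone*

\begin{proof}
Write $\Sigma := \Sigma(F_-, F_+)$. By Lemma~\ref{lem:easy}, we may assume that $K$ is non-trivial, and that the surfaces are as in Lemma~\ref{lem:position} with intersecting interiors.

\smallskip
\emph{Step 1: a four-holed sphere.}
Disjoint non-separating curves in a once-punctured torus are parallel. So all the intersection curves are cores of an annulus $A_\pm \subseteq \Int(F_\pm)$. Let $Z = S^1 \times S$, the fibre $c$, and the pieces $X_j$ be as in Lemma~\ref{lem:fibred}. Enlarge $A_\pm$ slightly so that $A_\pm = F_\pm \cap Z$. What remains of $F_\pm$ is a pair of pants. The two pairs of pants meet only in $K$, and their union is an embedded four-holed sphere
\[
Q := \ol{(F_- \cup F_+) \sm Z}.
\]
It is properly embedded in one of the pieces, say $X_0$, and $\partial Q$ consists of four fibres.

Orient $Q$ as part of the closed surface $F_- \cup_K -F_+$. The two curves of $\partial A_-$ are then oppositely oriented fibres, as are those of $\partial A_+$. So $[\partial Q] = 0$ in $H_1(\partial X_0)$. Since $H_2(X_0) = 0$, it follows that $Q$ is trivial in $H_2(X_0, \partial X_0)$, and hence separates $X_0$. The orientations of the four curves therefore alternate around $\partial X_0$. In particular, the two curves of $\partial A_-$ are adjacent, and so are those of $\partial A_+$.

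Thus there are disjoint annuli $A_\pm^* \subseteq \partial X_0$ with $\partial A_\pm^* = \partial A_\pm$. The Seifert surfaces
\[
F_\pm^* := (F_\pm \sm A_\pm) \cup A_\pm^*
\]
have disjoint interiors, so $\Sigma(F_-^*, F_+^*)$ is unknotted by Lemma~\ref{lem:easy}.

\smallskip
\emph{Step 2: the case of a trivial fibre.}
Suppose that $c$ is a trivial framed knot. Then $\partial A_+$ is an unlink. In $\Sigma$, raise $A_+$ above height $2$, leaving the rest of $F_+$ at height $1$. By Proposition~\ref{prop:facts}\eqref{it:unlink}, an isotopy in the 4-ball above height $2$ replaces $A_+$ with $A_+^*$. Doing the same below height $-2$ replaces $A_-$ with $A_-^*$. So $\Sigma$ is isotopic to $\Sigma(F_-^*, F_+^*)$, and is unknotted.

From now on, we assume that $c$ is not trivial.

\smallskip
\emph{Step 3: reduction to the case that $Q$ is compressible in $X_0$.}
If $X_0$ is a solid torus, then $\pi_1(Q)$, which is free of rank three, does not inject into $\pi_1(X_0)$. So $Q$ is compressible by the loop theorem.

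Otherwise, $X_0$ is the exterior of a non-trivial knot and $V := \ol{S^3 \sm X_0}$ is a solid torus. Let $p \ge 0$ be the winding number of $c$ in $V$. Then $p \ne 0$, as $c$ is not trivial.

If $p = 1$, then $c$ generates $\pi_1(V)$. By Lemma~\ref{lem:fibred}\eqref{it:amalgam}, every $X_j \subseteq V$ is regular, so the circle bundle extends to $V = S^1 \times D^2$. The annuli $A_\pm$ and $A_\pm^*$ lie over arcs in $D^2$ with the same endpoints, and hence are isotopic in $V$ relative to their boundary. As $F_\pm \cap V = A_\pm$, the surface $F_\pm$ is isotopic to $F_\pm^*$, and $\Sigma$ is unknotted.

If $p \ge 2$, then the slope of $\partial Q$ on the knot exterior $X_0$ is neither meridional nor integral. By~\eqref{it:GL}, the surface $Q$ is not essential. In a knot exterior, a connected, orientable, incompressible surface with boundary and with negative Euler characteristic is essential. Hence $Q$ is compressible.

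\smallskip
\emph{Step 4: compressing $Q$.}
Let $\delta \subseteq X_0$ be a compressing disc for $Q$. Its interior misses $F_- \cup F_+$. By Lemma~\ref{lem:fibred}\eqref{it:amalgam}, the curve $\partial\delta$ is not parallel to a component of $\partial Q$. So it cuts $Q$ into two pairs of pants, and there are two cases.

Suppose that $\partial\delta$ separates $\partial A_-$ from $\partial A_+$ in $Q$. Then it cuts $F_- \cup_K F_+$ into two once-punctured tori $F_-' \supseteq A_-$ and $F_+' \supseteq A_+$. Each is embedded in $S^3$, and so is a Seifert surface for the unknot $\partial\delta$. The upper sheet along every double curve lies in $F_+'$. By~\eqref{eqn:diagram}, the surface $\Sigma$ is isotopic to $\Sigma(F_-', F_+')$, which is unknotted by Lemma~\ref{lem:easy}.

In the remaining case, compressing $Q$ along $\delta$ gives disjoint annuli $C_1$, $C_2 \subseteq X_0$, each joining a component of $\partial A_-$ to a component of $\partial A_+$. Then $A_+' := C_1 \cup A_+ \cup C_2$ is an embedded annulus with the same boundary as $A_-$. Their union is orientable, so we can orient them to have the same oriented boundary.

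Represent $\Sigma$ using a height function that vanishes on $Q$. The disc $\delta \times \{0\}$ meets $\Sigma$ only in its boundary. By~\eqref{eqn:diagram}, compressing $\Sigma$ along it gives $\Sigma(A_-, A_+')$, which is unknotted by Theorem~\ref{thm:annuli}. Conversely, $\Sigma$ is obtained from this torus by surgery along a 1-handle, namely a neighbourhood of $\delta$ in $S^3 \times \{0\}$. So $\Sigma$ is unknotted by Proposition~\ref{prop:facts}\eqref{it:tube}.
\end{proof}

\section{Tori with four critical points}\label{sec:four}

For an oriented link $L$, let $\chi(L)$ be the maximal Euler characteristic of a possibly disconnected Seifert surface without closed components. We use the following theorem of Scharlemann--Thompson~\cite{ST} and Hirasawa--Shimokawa~\cite{HS}, in the form stated by Buck, Ishihara, Rathbun, and Shimokawa~\cite{BIRS}. If $L'$ is obtained from $L$ by surgery along a coherent band $b$, and $\chi(L') > \chi(L)$, then $b$ is contained in a Seifert surface for $L$ of Euler characteristic $\chi(L)$.

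\four*

\begin{proof}
Let $L$ be the middle level set. If $L$ is the unlink, the result is \cite[Theorem~1.5]{JP}. Otherwise $\chi(L) = 0$, since $\chi(L)$ is even and $L$ bounds an annulus but not two disjoint discs.

Up to isotopy relative to $L$, the half $\Sigma \cap S^4_\pm$ consists of a saddle along a coherent band $b_\pm$, which joins the two components of $L$ and produces an unknot, followed by the trivial disc for that unknot. The unknot has $\chi = 1$. Hence $b_\pm$ lies in a Seifert surface $A_\pm$ for $L$ of Euler characteristic zero. This surface is connected, because $b_\pm$ joins its two boundary components, and so it is an annulus.

Removing $b_\pm$ from $A_\pm$ leaves a disc in $S^3$. So the pushed-in copy of $A_\pm$ also consists of the saddle along $b_\pm$ followed by the trivial disc. Therefore $\Sigma$ is isotopic to $\Sigma(A_-, A_+)$, and Theorem~\ref{thm:annuli} completes the proof.
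\end{proof}

\section{Double branched covers}\label{sec:dbc}

The double cover of $S^4$ branched along an unknotted surface of genus $g$ is the connected sum of $g$ copies of $S^2 \times S^2$. We therefore obtain the following.

\begin{cor}
The double cover of $S^4$ branched along any torus in Theorem~\ref{thm:CD}, \ref{thm:annuli}, or~\ref{thm:four} is diffeomorphic to $S^2 \times S^2$. For the surfaces in Theorem~\ref{thm:genus-one}, it is diffeomorphic to $(S^2 \times S^2) \# (S^2 \times S^2)$.
\end{cor}

For the Cochran--Davis tori, Juh\'asz and Powell described this cover as a knot surgery on $S^2 \times S^2$ along a null-homologous torus, and left its diffeomorphism type open~\cite[Sections~1.2 and~8]{JP}. The corollary shows that this knot surgery does not change the smooth structure.

\begin{thebibliography}{99}

\bibitem{Akbulut} S.~Akbulut, \emph{Double knot surgeries to $S^4$ and $S^2 \times S^2$}, arXiv:1103.3137.

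\bibitem{Boyle} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem{BIRS} D.~Buck, K.~Ishihara, M.~Rathbun, and K.~Shimokawa, \emph{Band surgeries and crossing changes between fibered links}, arXiv:1304.6781.

\bibitem{BZ} G.~Burde and H.~Zieschang, \emph{Knots}, second edition, de Gruyter, 2003.

\bibitem{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4 = 0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{CD} T.~Cochran and C.~Davis, \emph{Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. \textbf{274} (2015), 263--284.

\bibitem{Conway} A.~Conway, preprint, 2026, Theorem~1.1; as quoted in Section~1.2 of M.~Jab{\l}onowski, \emph{Topological stabilization and algebraic unknotting numbers of 2-knots}, arXiv:2612.06088.

\bibitem{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821.

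\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GL} C.~McA.~Gordon and J.~Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

\bibitem{HKMPS} K.~Hayden, S.~Kim, M.~Miller, J.~Park, and I.~Sundberg, \emph{Seifert surfaces in the 4-ball}, arXiv:2205.15283.

\bibitem{HS} M.~Hirasawa and K.~Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3445--3451.

\bibitem{Hirose} S.~Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. \textbf{2} (2002), 791--824.

\bibitem{HK} F.~Hosokawa and A.~Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. \textbf{16} (1979), 233--248.

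\bibitem{HKM} M.~Hughes, S.~Kim, and M.~Miller, \emph{Branched covers of twist-roll spun knots and turned twisted tori}, arXiv:2402.11706.

\bibitem{JP} A.~Juh\'asz and M.~Powell, \emph{Examples of topologically unknotted tori}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 1266--1293; arXiv:2312.06326.

\bibitem{KMY} S.~Kim, M.~Miller, and J.~Yoo, \emph{Non-split, alternating links bound unique Seifert surfaces in the 4-ball}, arXiv:2406.11718.

\bibitem{Kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Livingston} C.~Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. \textbf{29} (1982), 289--298.

\bibitem{Montesinos} J.~M.~Montesinos, \emph{On twins in the four-sphere. I}, Quart. J. Math. Oxford \textbf{34} (1983), 171--199.

\bibitem{Palais} R.~Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

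\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989), 527--535.

\bibitem{Shima} A.~Shima, \emph{On simply knotted tori in $S^4$}, J. Math. Sci. Univ. Tokyo \textbf{4} (1997), 279--339.

\bibitem{Teragaito} M.~Teragaito, \emph{Symmetry-spun tori in the four-sphere}, in Knots 90 (Osaka, 1990), de Gruyter, 1992.

\end{thebibliography}

\end{document}
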